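# Provable large-depth simulation of noisy quantum circuits with positive tensor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix product density operator (MPDO) describes a mixed state through a matrix product purification, so it is always positive. Its cost is set by a bond dimension $\chi$ and a local environment dimension $r$. Müller, Ayral and Bertrand observed on eight qubits that noisy random circuits can be followed to large depth with $r\approx2$ and moderate $\chi$. The scaling with system size was left open.

We determine this scaling for arbitrary one-dimensional circuits with depolarizing noise $p$. At every depth, the state of $N$ qubits is within trace-norm error $\varepsilon$ of an MPDO with $r\le3$ and
$$\ln\chi=O\Big(\sqrt{p^{-1}\ln(N/\varepsilon)}+p^{-1}\ln^3(1/p)\Big).$$
At fixed noise and error, this MPDO is computed in almost linear time. A lower bound matches the exponent, except for the factor $\ln^3(1/p)$. The previous rigorous bound was $\chi=(N/\varepsilon)^{O(1/p)}$, even without positivity.

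We also show that a random sketch reduces any qubit MPDO to $r=2$ on all interior sites, with bond dimension $O(N\chi^2/\varepsilon)$. The quadratic dependence on $\chi$ is necessary.

## I. Introduction

Classical emulators of noisy quantum circuits rely on noise making the state easier to compress. On a chain, the usual compressed format is the matrix product operator (MPO), but a truncated MPO need not be positive. The locally purified form [2], called an MPDO here as in Ref. [1], removes this problem. It can be far more expensive than an MPO [3], so bounds for one format do not transfer to the other.

MPDOs have a further difficulty: each noise channel enlarges the environment. Truncating it site by site [4,5] does not stop this growth, and Guo and Yang argued that MPDOs lose their representative power at intermediate depths [6]. Müller, Ayral and Bertrand [1], building on Ref. [7], instead disentangled the purification with sweeps of two-site unitaries. Their numerical results support two conclusions:

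1. A weakly entangled purification can be brought to $r\approx2$.
2. MPDOs with $r\approx2$ follow depolarized random circuits to any depth with bounded memory.

Yang, Chi, Li and Lin recently improved the accuracy of this approach by optimizing the tensors and the environment basis together [8]. Neither method comes with a bound on the dimensions it needs. The purification $\sqrt\rho$ always has $r=2$, but this says nothing about its bond dimension.

The best rigorous result we know for the whole state is due to Shao, Zhao, Cheng and Liu [9]. They evolve an MPO exactly up to logarithmic depth and output the maximally mixed state afterwards, which gives $\chi=(N/\varepsilon)^{O(1/p)}$. Nelson, Rajakumar, Yin, Zhang and Gullans [10] obtained a polynomial-time sampler beyond constant depth from a cluster expansion. They compute output probabilities and do not construct a positive representation of the state.

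In this work we prove quantitative versions of both conclusions of Ref. [1] and find their limits. The first holds for every MPDO, at a quadratic cost in $\chi$ that cannot be avoided in general. The second holds for every choice of gates, with a bond dimension that is independent of depth and subpolynomial in $N/\varepsilon$. All results are analytical.

Section II describes the constructions. Section III states the results, first for the compression of a single MPDO and then for circuits. Section IV discusses what remains open. The longer proofs are in the appendices.

## II. Method

### A. MPDO states: notation and elementary operations

An MPDO on $N\ge2$ sites of dimension $d$ is an operator $\rho=XX^\dagger$, where $X:\bigotimes_i\mathbb C^{r_i}\to(\mathbb C^d)^{\otimes N}$ is an open-boundary MPO. We call the $r_i$ the *purification dimensions*, and the largest bond $\chi$ of $X$ the *bond dimension*. MPDOs in intermediate steps need not be normalized. Errors are measured in the trace norm $\|\cdot\|_1$. Running times count arithmetic operations, with singular value decompositions (SVDs) taken as exact.

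We use three elementary facts.

* **Local compression.** An SVD at each site gives $r_i\le d\chi^2$ without changing $\rho$.
* **Channels.** One-site channels and partial traces do not increase $\chi$. A channel on two adjacent qubits multiplies the bond between them by at most 4, since its Kraus index can be stored on one of the two sites.
* **Sums.** Bond dimensions add under sums. More generally, consider a sum over the paths of a directed graph, where each step carries an MPDO of bond dimension at most $\chi$ on the next few sites. If at most $n$ distinct steps cover any one site, the sum is an MPDO of bond dimension at most $n\chi$. Indeed, the bond can carry the label of the current step. Each site copies that label to its environment, which makes distinct paths orthogonal.

### B. Environment sketching

Choose new purification dimensions $r_i'$ and an integer $R$. Let $V:\bigotimes_i\mathbb C^{r_i'}\to\bigotimes_i\mathbb C^{r_i}$ be an MPO of bond dimension $R$ with independent standard complex Gaussian entries, multiplied by $(R^{N-1}\prod_ir_i')^{-1/2}$. The sketch replaces $X$ by $XV$:
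$$\hat\rho=XVV^\dagger X^\dagger,\qquad \tilde\rho=\hat\rho/\operatorname{Tr}\hat\rho. \tag{1}$$
The result has bond dimension $\chi R$, and no optimization is involved.

Random tensor networks are an established tool for dimension reduction [11]. The point to be proved here is that a polynomial $R$ preserves, in trace norm, a state whose rank is exponentially large.

### C. Positive cluster assembly

Shallow circuits can be simulated exactly, and very deep ones give the maximally mixed state. Between these regimes we proceed in four steps.

1. Expand the state in exponentially small cluster operators, as in Ref. [10].
2. Compute each cluster operator as an ordinary MPO, stopping a few layers before the end. A geometric argument on Pauli paths bounds its bond dimension.
3. Use the noise of the remaining layers to turn this MPO, plus a small multiple of the identity, into an MPDO.
4. Reorganize the expansion so that it supplies these multiples of the identity and has only positive terms.

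Step 2 uses the truncation of Pauli paths by weight [14], and the idea of averaging over cuts from Ref. [15]. Absorbing small Pauli terms into the identity, as in steps 3 and 4, is inspired by the separability proof for high-temperature Gibbs states [16].

## III. Results

### A. One-shot compression of an arbitrary MPDO

**Theorem 1.** *Let $\rho$ be a normalized MPDO of bond dimension $\chi$, with arbitrary purification dimensions. Let $r\ge d$ be an integer, let $0<\varepsilon\le1$, and set*
$$\kappa=\sqrt{d/r},\qquad R=\lceil 8\kappa N\chi/\varepsilon\rceil,\qquad m=\lceil16\kappa/\varepsilon\rceil .$$
*Apply the sketch with $r_i'=r$ on interior sites and $r_1'=r_N'=rm$. Then $\|\tilde\rho-\rho\|_1\le\varepsilon$ with probability at least $3/4$.*

The proof is in App. A. For $r=d$, the new bond dimension is $O(N\chi^2/\varepsilon)$. The environment then exceeds the size of the system by only $2\log_2(1/\varepsilon)+O(1)$ qubits in total. Nothing is assumed about the origin of $\rho$, so the theorem applies to any noise model.

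Reference [1] asks about going below $r=2$ for weakly mixed states. The sketch can do this. Suppose that every set $S$ of qubits has Rényi entropy $2\log_2\operatorname{Tr}\sqrt{\rho_S}\le\alpha|S|$, with $\alpha<1$. Then $\alpha N+2\log_2(1/\varepsilon)+O(1)$ environment qubits suffice, again with bond dimension $O(N\chi^2/\varepsilon)$ (App. A).

If a small fraction of the sites may have $r_i=d+1$, both the error and the dependence on $N$ can be removed.

**Proposition 2.** *For fixed $d$ and $0<\theta\le1$, every MPDO of bond dimension $\chi\ge2$ can be rewritten exactly with bond dimension $\chi^{O(1/\theta)}$ and $r_i\in\{d,d+1\}$, where at most $\theta N$ sites have $r_i=d+1$. After local compression, this takes time $N\chi^{O(1/\theta)}$.*

*Proof.* Set $k=\lceil2\ln\chi/\ln(1+1/d)\rceil$ and $\ell=\lceil k/\theta\rceil$. If $N<\ell$, use $X=\sqrt\rho$. Otherwise, cut the chain into blocks with lengths $n\in[\ell,2\ell)$.

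View the tensor of a block as a matrix $T$ from its environment to its physical and two bond indices. The state depends on $T$ only through $TT^\dagger$, whose rank is at most $d^n\chi^2\le d^{n-k}(d+1)^k$. Refactor $TT^\dagger$ with that many columns, and distribute the column index over the sites of the block. Every cut is within $\ell$ sites of a block boundary, so its Schmidt rank is at most $\chi[d(d+1)]^\ell$. ∎

### B. Limits of one-shot compression

**Theorem 3.** *There is a constant $c>0$ with the following property. For every $\chi=2^n$, $n\ge1$, some state of $N=2n+1$ qubits is an MPDO of bond dimension $\chi$, while every normalized MPDO within $1/8$ of it, with bond dimension $\chi'$ and all $r_i\le r$, satisfies*
$$r\chi'^2\ge \frac{c\,\chi^4}{N\ln N}.$$

The proof is in App. B. For $2\le r\le2\chi^2$, Theorem 1 achieves $r\chi'^2=O(N^2\chi^4)$ on these states. Since $N=O(\log\chi)$, the trade-off is tight up to logarithmic factors. The simultaneous reduction of $r$ and $\chi$ seen in Ref. [1] is therefore not a property of all MPDOs.

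### C. Application to noisy circuits of any depth

Consider a chain of $N$ qubits in a product state. Each layer applies arbitrary unital channels, for example unitary gates, to disjoint single qubits or adjacent pairs. It then applies $\mathcal D(\rho)=(1-p)\rho+p\,\mathbb 1/2$ to every qubit. This includes the circuits of Ref. [1]. Let $\rho_t$ be the state after $t$ layers. For $0<p\le1/2$ and $0<\varepsilon\le1/10$, define
$$\Lambda=\ln(N/\varepsilon),\qquad \Gamma=\sqrt{\Lambda/p}+p^{-1}\ln^3(1/p).$$

**Theorem 4.** *For every such circuit and every depth $t$, one can compute a normalized MPDO within $\varepsilon$ of $\rho_t$ in either of the following forms. All implied constants are absolute.*

*(a) For any $0<\theta\le1$: $r_i\in\{2,3\}$, at most $\theta N$ sites have $r_i=3$, and $\chi=e^{O(\Gamma/\theta)}$. The algorithm is deterministic and takes time $Ne^{O(\Gamma/\theta)}$.*

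*(b) $r_i=2$ on all interior sites, $r_1,r_N=O(1/\varepsilon)$, and $\chi=(N/\varepsilon)e^{O(\Gamma)}$. The algorithm takes time polynomial in $\chi$ and succeeds with probability at least $3/4$.*

**Theorem 5.** *There is a constant $c>0$ such that, for all $N$, $p$ and $\varepsilon$ as above, some circuit has the following property. Every normalized MPDO within $\varepsilon$ of its output, whatever its purification dimensions, satisfies*
$$\ln\chi\ge c\min\Big\{N,\ \sqrt{\Lambda/p}+1/p\Big\}-1 .$$

The proofs are in Apps. C and D. For fixed $p$ and $\varepsilon$ and large $N$, they determine the worst-case bond dimension:
$$\chi=\exp\Theta\Big(\sqrt{p^{-1}\ln(N/\varepsilon)}\Big).$$
This scaling is attained with $r\le3$. Taking $\theta=\Lambda^{-1/4}$ instead makes the mean purification dimension tend to 2, while $\chi$ remains $(N/\varepsilon)^{o(1)}$.

## IV. Discussion and conclusion

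Positive tensor networks with an almost minimal environment can represent every depolarized one-dimensional circuit at every depth. Compared with Ref. [9], the bond dimension drops from $(N/\varepsilon)^{O(1/p)}$ to a subpolynomial value, the representation is locally purified, and the dependence of $\ln\chi$ on $N/\varepsilon$ is optimal. The results support the view of Ref. [1] that intermediate depths are no fundamental obstacle for MPDOs. They also show that, in the worst case, $\chi$ must grow with $N$ at fixed global error.

The constants in Theorem 4 are large, and we do not claim that the construction outperforms variational methods [1,8] on small systems. Two mathematical questions remain open: whether the factor $\ln^3(1/p)$ can be removed, and whether $r_i=2$ at *every* site is compatible with subpolynomial $\chi$. Theorem 4 also relies on depolarizing noise, whereas Theorem 1 and Proposition 2 do not.

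## Appendix A: Error of the environment sketch

For a set $S$ of sites, let $\partial S$ be the set of bonds with exactly one end in $S$, and let $r'_S=\prod_{i\in S}r_i'$. We first prove
$$\mathbb E\|\hat\rho-\rho\|_1^2\le\sum_{S\ne\emptyset}\Big(\frac\chi R\Big)^{|\partial S|}\frac{(\operatorname{Tr}\sqrt{\rho_S})^2}{r'_S}. \tag{A1}$$
The argument combines a weighted Hilbert–Schmidt norm, as in decoupling theory [13], with the second-moment calculus of random tensor networks [12].

**Reduction to a second moment.** Put $\sigma=X^\dagger X$ and $\Delta=VV^\dagger-\mathbb 1$. The polar decomposition of $X$ and Hölder's inequality, with $\|\sigma^{1/4}\|_4=1$, give
$$\|\hat\rho-\rho\|_1^2=\|\sqrt\sigma\,\Delta\sqrt\sigma\|_1^2\le\|\sigma^{1/4}\Delta\sigma^{1/4}\|_2^2=\operatorname{Tr}(\sqrt\sigma\,\Delta\sqrt\sigma\,\Delta).$$

The normalization of $V$ gives $\mathbb E\,VV^\dagger=\mathbb 1$. In $\mathbb E(VV^\dagger)^{\otimes2}$, each site has two Wick pairings. One gives the identity, with a factor $r_i'^2$. The other swaps the two copies, with a factor $r_i'$. A bond contributes $R^2$ if its ends use the same pairing, and $R$ otherwise. Hence
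$$\mathbb E(VV^\dagger)^{\otimes2}=\sum_S\frac{F_S}{r'_SR^{|\partial S|}},$$
where $F_S$ swaps the copies on $S$. The term $S=\emptyset$ cancels when $\mathbb 1$ is subtracted, and we obtain
$$\mathbb E\operatorname{Tr}(\sqrt\sigma\,\Delta\sqrt\sigma\,\Delta)=\sum_{S\neq\emptyset}\frac{\|\operatorname{Tr}_S\sqrt\sigma\|_2^2}{r'_SR^{|\partial S|}}.$$

**Bound on each term.** By Lieb's concavity theorem [17], $\operatorname{Tr}(\sqrt A\sqrt B)$ does not decrease when the same partial trace is applied to $A,B\ge0$. Maximizing over states $\omega$ on the complement of $S$,
$$\|\operatorname{Tr}_S\sqrt\sigma\|_2=\max_\omega\operatorname{Tr}\big[\sqrt\sigma\,(\mathbb 1_S\otimes\sqrt\omega)\big]\le\operatorname{Tr}\sqrt{\sigma_S}.$$

Up to transposition, $\sigma_S$ is the marginal of the purification on the environment of $S$. It has the same nonzero spectrum as the complementary marginal $\xi$. The state $\xi$ lives on the physical sites of $S$ together with all systems outside $S$. The latter occupy a subspace of dimension at most $\chi^{|\partial S|}$. Tracing out this subspace, with $A=\xi$ and $B=\mathbb 1$, gives
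$$\operatorname{Tr}\sqrt{\sigma_S}=\operatorname{Tr}\sqrt\xi\le\chi^{|\partial S|/2}\operatorname{Tr}\sqrt{\rho_S}.$$
This proves (A1).

**Proof of Theorem 1.** We have $(\operatorname{Tr}\sqrt{\rho_S})^2\le d^{|S|}$. If $S$ consists of $n$ maximal intervals, then $(d/r)^{|S|}\le\kappa^{2n}$. The set $S$ is determined by its $2n$ endpoints. In (A1), an endpoint at a bond thus contributes $\kappa\chi/R$, and one at an end of the chain contributes $\kappa/m$. These weights sum over all positions to
$$z=\kappa\big[(N-1)\chi/R+2/m\big]\le\varepsilon/4 .$$
The right side of (A1) is at most $\sum_{n\ge1}z^{2n}/(2n)!\le z^2$. Markov's inequality gives $\|\hat\rho-\rho\|_1\le\varepsilon/2$ with probability at least $3/4$. Normalizing at most doubles the error. ∎

For the low-entropy statement, take $r_i'=2^{\lfloor\alpha i\rfloor-\lfloor\alpha(i-1)\rfloor}$, multiplied by $m$ at the two ends. Before this multiplication, an interval $I$ has $r'_I\ge2^{\alpha|I|-1}$. The same calculation therefore applies with $\kappa=\sqrt2$.

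## Appendix B: Necessity of the quadratic overhead

Every state of $N=2n+1$ qubits is an MPDO of bond dimension $\chi=2^n$: place the whole environment on the middle site. Put $D=2^N=2\chi^2$.

First we cover the normalized MPDOs with parameters $(\chi',r)$. In canonical form, the purification is a product of $N$ isometries, which we pad with zeros to contractions of size $2r\chi'\times\chi'$. These contractions have an operator-norm net of radius $1/(16N)$ and size $(48N)^{4r\chi'^2}$. Rounding every tensor changes the purification by at most $1/16$ and the state by at most $1/8$. All states within $1/8$ of such an MPDO are therefore covered by $(48N)^{4Nr\chi'^2}$ trace-norm balls of radius $1/4$.

Now let $\rho_P=2P/D$, where $P$ is a Haar-random projector of rank $D/2$. Suppose a ball contains some $\rho_{P_0}$. If it also contains $\rho_P$, then
$$\tfrac12\ge\|\rho_P-\rho_{P_0}\|_1\ge1-g(P),\qquad g(P)=\operatorname{Tr}[(2P-\mathbb 1)\rho_{P_0}].$$
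As a function of the Haar unitary, $g$ has mean zero and Lipschitz constant $a=2\sqrt{2/D}$ in Hilbert–Schmidt norm. Concentration on $U(D)$ states that $\Pr(g\ge x)\le e^{-c_0Dx^2/a^2}$, with $c_0>0$ absolute [18]. Each ball thus has probability at most $e^{-c_1\chi^4}$, for an absolute $c_1>0$.

Let $B=c\chi^4/(N\ln N)$. At most $B^2$ pairs $(\chi',r)$ satisfy $r\chi'^2<B$. Their balls have total probability at most $B^2(48N)^{4NB}e^{-c_1\chi^4}$, which is less than 1 for small enough $c$. Any $\rho_P$ outside these balls proves Theorem 3. ∎

## Appendix C: Construction for noisy circuits

We construct, in time $Ne^{O(\Gamma)}$, a normalized MPDO of bond dimension $e^{O(\Gamma)}$ within $\varepsilon$ of $\rho_t$. Theorem 4(a) then follows from Proposition 2. Part (b) follows from Theorem 1, using $\varepsilon/2$ in each step.

### 1. Notation and extreme depths

Let $\lambda=1-p$, let $\tau$ be the normalized trace, and put $f_u=2^N\rho_u$. Write $\|O\|_{\tau,q}=(\tau|O|^q)^{1/q}$ and $\|O\|_\tau=\|O\|_{\tau,2}$. Pauli strings are orthonormal for $\|\cdot\|_\tau$. The noise multiplies a string $P$ by $\lambda^{|P|}$, where the weight $|P|$ counts its non-identity letters. Let $\Phi_u$ be layer $u$, and let $\Phi_{u\to u'}$ be layers $u+1,\dots,u'$.

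Unital channels contract all these norms. King's hypercontractivity theorem [19] states that
$$\|\mathcal D^{\otimes N}(O)\|_{\tau,q'}\le\|O\|_{\tau,q}\quad\text{if }1<q\le q'\text{ and }\lambda^2\le\frac{q-1}{q'-1}.$$
Suppose the input is an $n$-qubit state tensored with maximally mixed qubits. Iterating King's bound, as in Refs. [9,10], gives
$$\|f_u\|_\tau\le\|f_0\|_{\tau,1+\lambda^{2u}}\le2^{n\lambda^{2u}}. \tag{C1}$$

Set
$$b=\ln(100\Lambda/p),\qquad h=\lceil4b/p\rceil,\qquad s=(\lceil b/\ln2\rceil+1)\,h.$$
Then $b>6$, $s\ge10h$ and $bs=O(b^3/p)$. Moreover $b^3/p=O(\Gamma)$. To see this, note that $b=O(\ln(1/p))$ if $\Lambda\le p^{-2}$, while otherwise $b^3/p=O(\Lambda^{1/4}\ln^3\Lambda/\sqrt p)$.

If $t\ge\Lambda/p$, we output the maximally mixed state. By (C1), its error is at most $\|f_t-\mathbb 1\|_\tau\le(4^{\varepsilon^2/N}-1)^{1/2}\le\varepsilon$. If $t<3s+\sqrt{\Lambda/p}$, exact evolution gives $\chi\le4^t=e^{O(\Gamma)}$. From now on we assume
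$$3s+\sqrt{\Lambda/p}\le t<\Lambda/p .$$

### 2. Cluster operators

This subsection follows the polymer expansion of Ref. [10], with operators in place of probabilities.

Cut the chain into blocks of $2t$ sites, the last one possibly shorter. Let $C_j(u)$ be the set of sites within distance $t-u$ of block $j$. These light cones are disjoint for non-adjacent blocks.

Fix an interval $I$ of $k$ blocks. Let $Q_u$ project onto the Pauli strings that are supported in $\bigcup_{j\in I}C_j(u)$ and are nontrivial on each $C_j(u)$, $j\in I$. Define
$$v_u=Q_uf_u,\qquad w_I=v_t,\qquad G_u=Q_u\Phi_u .$$
The input is a product state, so Pauli expectation values factorize over disjoint light cones. Hence
$$f_t=\sum_{\mathcal F}\ \prod_{I\in\mathcal F}w_I , \tag{C2}$$
where $\mathcal F$ runs over families of intervals separated by at least one block.

The adjoint of a unital gate fixes the identity and preserves tracelessness. So $\Phi_u^\dagger$ maps the range of $Q_u$ into that of $Q_{u-1}$, which means $G_u=G_uQ_{u-1}$. It follows that
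$$v_u=G_uv_{u-1},\qquad G_{u'}\cdots G_{u+1}=Q_{u'}\Phi_{u\to u'}.$$
Every string in the range of $Q_u$ has weight at least $k/2$, so $G_u$ has norm at most $\lambda^{k/2}$. A cut splits at most two light cones, so $Q_u$ multiplies MPO bond dimensions by at most 4. A layer $\Phi_u$ multiplies them by at most 16.

The light cone of $I$ contains $L\le4tk$ input qubits. Making all other inputs maximally mixed does not change $v_u$. Since $4t\lambda^{2h}\le1$, Eq. (C1) gives $\|v_h\|_\tau\le2^k$. We also have $t-s-h\ge0.6t$ and $pt\ge120b$. Therefore
$$\|v_u\|_\tau\le2^ke^{-0.3ptk}\le\eta^k\quad(u\ge t-s),\qquad\eta:=e^{-pt/4}\le e^{-30b}. \tag{C3}$$

We keep only intervals with $k\le K:=\lfloor8\Lambda/(pt)\rfloor$. This choice ensures
$$K\le8\sqrt{\Lambda/p},\quad 2^K\le e^\Lambda,\quad 3L+1\le e^b,\quad \eta^{K+1}\le e^{-2\Lambda}\le\eta^K. \tag{C4}$$

### 3. Bond dimension of a cluster operator

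**Lemma 6.** *For $h\le u\le t$ and any integer $M\ge1$, the operator $v_u$ is within $2^k\lambda^M/p$, in the norm $\|\cdot\|_\tau$, of a Hermitian MPO supported on the light cone of $I$, with bond dimension $t^2e^{O(h+\sqrt M)}$.*

*Proof.* Let $n=u-h$. In $\Phi_{h\to u}(v_h)$, replace each noise factor $\lambda^{|P|}$ by $z^{|P|}$. The result is a polynomial $\sum_mz^mo_m$ whose norm is at most $2^k$ on $|z|=1$. Cauchy's estimate gives $\|o_m\|_\tau\le2^k$. Thus $Q_u(O)$, with $O=\sum_{m\le M}\lambda^mo_m$, has the stated accuracy. It remains to bound the Schmidt rank of $O$ across any cut, say between sites $c$ and $c+1$.

*Paths.* The operator $O$ is a sum over Pauli paths. A path assigns a letter to each point $(x,y)$, where $x$ is a site and row $y\in\{0,\dots,n\}$ corresponds to time $u-y$. Call the non-identity letters in rows $y<n$ *marks*. Only paths with at most $M$ marks occur. The amplitude of a path is the coefficient of row $n$ in $v_h$, times one factor per gate and a factor $\lambda$ per mark. The path contributes the string in row 0.

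*Strips.* For a slope $\mu\in[0,1]$, consider the strip
$$|x-c-\mu y|\le1 .$$
It has at most three points per row. No gate involves points on both sides of it, because $x-\mu y$ varies by at most 2 over the points of a gate. The strip changes only when some $\mu y$ is an integer, so there are $O(t^2)$ distinct strips. Order them by slope. An earlier strip has no point to the right of a later one.

Give a mark in row $y$ the cost $\ln(1+y^2/M)\le y/\sqrt M$. Call a strip *good* for a path if its marks have total cost at most $2\sqrt M$. For uniformly random $\mu$, a point in row $y\ge1$ lies in the strip with probability at most $2/y$. The expected cost is thus at most $M\cdot2/\sqrt M$, so every path has a good strip.

Weighting each labeling of a strip by $e^{-\text{cost}}$ shows that the number of good labelings is at most
$$e^{2\sqrt M}\,4^3\prod_{y\ge0}\Big(1+\frac3{1+y^2/M}\Big)^3=e^{O(\sqrt M)} .$$

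*Rank.* Classify paths by their first good strip, its labeling, and the number of marks to its left. There are $t^2e^{O(\sqrt M)}$ classes. Membership in a class imposes separate conditions on the letters to the left and to the right of the strip, since earlier strips do not meet the right side.

Within a class, the amplitude factorizes between the two sides, apart from the coefficient of $v_h$. That coefficient has rank at most $4\cdot16^h$, which bounds the bond dimension of $v_h$. Each class therefore contributes Schmidt rank at most $4\cdot16^h$. Summing over classes proves the lemma. ∎

Take $M=\lceil(5\Lambda+2b)/p\rceil$. Let $\delta$ and $D=e^{O(\Gamma)}$ be the error and bond dimension in Lemma 6.

To compute an approximation, start from the exact MPO $v_h$ on the $L$ sites of the light cone and apply the maps $G_u$. Truncate to bond dimension $D$ at checkpoints spaced between $h$ and $2h$ layers apart, the last one at time $t-s$. We work with real Pauli coefficients throughout.

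Sequential SVD truncation has error at most $\sqrt L$ times that of the best approximation with the same bond dimension [20]. The errors at successive checkpoints thus obey
$$e_{i+1}\le(1+\sqrt L)\lambda^{h/2}e_i+\sqrt L\,\delta\le e_i/2+\sqrt L\,\delta .$$
Hence $e_i\le2\sqrt L\,\delta\le e^{-4\Lambda}$. By (C3) and (C4), the final MPO $\tilde v$ satisfies $\|\tilde v\|_\tau\le2\eta^k$. The operator $\tilde w_I=G_t\cdots G_{t-s+1}\tilde v$ is traceless and supported on $I$, and
$$\|\tilde w_I-w_I\|_\tau\le e^{-2\Lambda}\eta^k. \tag{C5}$$

### 4. From a cluster MPO to an MPDO

**Lemma 7.** *Let $O$ be a Hermitian MPO of bond dimension $D'$ on $L$ qubits, with $3L+1\le e^b$. Suppose all its Pauli strings have weight at most $W$. If $\gamma\ge e^{2bW}\|O\|_\tau$, then $\gamma\mathbb 1+O$ is an MPDO of bond dimension $(e^bD')^{O(1)}$, computable in time $(e^bD')^{O(1)}$.*

*Proof.* In real canonical form, the coefficient of $P$ is $\|O\|_\tau A_1^{P_1}\cdots A_L^{P_L}$, where every matrix has operator norm at most 1. Let $g=\max\{1,\lceil b^{-1}\ln D'\rceil\}$.

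For each string with $|P|\le W$, cut this product after every $g$-th non-identity letter, and insert a basis of the bond space at each cut. This gives
$$O=\sum_{|P|\le W}\ \sum_\beta a_{P,\beta}\,P,\qquad |a_{P,\beta}|\le\|O\|_\tau ,$$
where $\beta$ lists the inserted indices. Each $a_{P,\beta}$ is $\|O\|_\tau$ times a product of one matrix element per segment. There are at most $e^{bW}$ strings, and at most $D'^{\,W/g}\le e^{bW}$ lists per string. Hence $\gamma_0:=\sum|a_{P,\beta}|\le\gamma$. Now
$$\gamma_0\mathbb 1+O=2\sum_{P,\beta}|a_{P,\beta}|\sum_{\substack{e\in\{\pm1\}^L\\ \prod_ie_i=\operatorname{sgn}a_{P,\beta}}}\ \bigotimes_i\frac{\mathbb 1+e_iP_i}2 .$$

This is a path sum of positive one-site operators. Reading from left to right, a path needs to remember only:

* the weight so far and the starting position of the current segment;
* the bond index at the start of that segment;
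* the letters of the unfinished segment, with at most $e^{b(g-1)}\le D'$ possibilities;
* the product of the $e_i$ and of the signs of the completed segments.

When a segment ends, the path chooses the next bond index and acquires the modulus of the corresponding matrix element. The memory takes at most $2(L+1)^2D'^2$ values, so the sum rule of Sec. II A applies. Finally, add $(\gamma-\gamma_0)\mathbb 1$. ∎

The operator $\tilde w_I$ need not have low weight. We therefore split it over the last $s$ layers, so that pieces of larger weight have been damped for longer.

Let $\Pi_W$ project onto weight at most $W$. Set $y_0=\tilde v$. For $j=1,\dots,s$, put $W_j=2^{\lfloor(j-1)/h\rfloor}$ and $u_j=t-s+j$, and define
$$x_j=\Pi_{W_j}G_{u_j}y_{j-1},\qquad y_j=(1-\Pi_{W_j})G_{u_j}y_{j-1}.$$
Since $W_s\ge e^b\ge L$, we have $y_s=0$. Telescoping gives
$$\tilde w_I=\sum_{j=1}^sQ_t\Phi_{u_j\to t}(x_j).$$

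The noise gives $\|y_j\|_\tau\le\lambda^{W_j}\|y_{j-1}\|_\tau$. If $W_j\ge2$, there are $h$ earlier steps with threshold $W_j/2$. Then $\|x_j\|_\tau\le\lambda^{hW_j/2}\|\tilde v\|_\tau\le e^{-2bW_j}\|\tilde v\|_\tau$. Including the case $W_j=1$, we obtain
$$e^{2bW_j}\|x_j\|_\tau\le\gamma:=2e^{2b}\eta^k\quad\text{for all }j.$$
Both weight projectors have bond dimension at most $L+1$. So $x_j$ has bond dimension at most $D[64(L+1)]^s=e^{O(\Gamma)}$. By Lemma 7, both operators $\gamma\mathbb 1\pm x_j$ are MPDOs of bond dimension $e^{O(\Gamma)}$.

For $J\subseteq I$, let $\mathcal E_J$ completely depolarize the blocks in $J$ and all blocks outside $I$. Then $Q_t=\sum_{J\subseteq I}(-1)^{|J|}\mathcal E_J$. All channels involved are unital, so
$$\tilde w_I+2^ks\gamma\,\mathbb 1=\sum_{j=1}^s\sum_{J\subseteq I}\mathcal E_J\Phi_{u_j\to t}\big(\gamma\mathbb 1+(-1)^{|J|}x_j\big).$$
The right side has $2^ks=e^{O(\Gamma)}$ terms, and the channels multiply bond dimensions by at most $4^s$. Since $s\le e^b$ and $\eta\le e^{-30b}$, we have $2^ks\gamma\le4^{-k}/2$. Consequently
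$$T_I:=\tilde w_I+\tfrac12\,4^{-k}\,\mathbb 1 \tag{C6}$$
is an MPDO on $I$ of bond dimension $e^{O(\Gamma)}$.

### 5. Assembling the state

Write $\tilde w_{j,k}$ and $T_{j,k}$ for the interval of $k$ blocks starting at block $j$. Set $\tilde w_{j,k}=0$ if $k>K$ or if the interval leaves the chain. Let $Z_j$ be the sum (C2) with $\tilde w$ in place of $w$, restricted to blocks $j,j+1,\dots$. Then
$$Z_j=Z_{j+1}+\sum_{k=1}^K\tilde w_{j,k}Z_{j+k+1},$$
with $Z_j=\mathbb 1$ beyond the last block.

Define $Y_j=Z_j-Z_{j+1}/2$. For every $k$, telescoping gives $Z_{j+1}=\sum_{i=1}^k2^{1-i}Y_{j+i}+2^{-k}Z_{j+k+1}$. Split $\frac12=2^{-K-1}+\sum_{k=1}^K2^{-k-1}$, and apply this identity to the $k$-th part. We find
$$\begin{aligned}Y_j&=2^{-K-1}Z_{j+1}+\sum_{k=1}^K\Big[\sum_{i=1}^k2^{-k-i}\,Y_{j+i}+T_{j,k}Z_{j+k+1}\Big],\\ Z_j&=Y_j+\tfrac12Z_{j+1}.\end{aligned} \tag{C7}$$

Substitute the first line into the second and iterate. This expresses each $Z_j$ as a path sum. Every step covers at most $K+1$ blocks. It carries either a positive multiple of the identity, or the MPDO $T_{j,k}$ followed by an identity block. The terminal values $Z=\mathbb 1$ and $Y=\mathbb 1/2$ are positive, and $O(K^3)$ distinct steps cover any site.

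Hence each $Z_j$ is an MPDO of bond dimension $e^{O(\Gamma)}$. The $\tilde w_I$ are traceless, so $\tau(Z_j)=1$. We output $\tilde\rho=Z_1/2^N$.

To bound the error, replace $w$ by $\tilde w$ in (C2) one starting block at a time, from right to left. The replacement at block $j$ changes the sum by
$$\sum_k f_t^{\le j-2}\,(\tilde w_{j,k}-w_{j,k})\,Z_{j+k+1},$$
where $f_t^{\le j-2}$ is the normalized partial trace of $f_t$ onto the first $j-2$ blocks. The three factors have disjoint supports. The outer two are positive with normalized trace 1. By (C3), (C4) and (C5),
$$\|\tilde\rho-\rho_t\|_1\le\sum_I\|\tilde w_I-w_I\|_\tau\le N\Big(e^{-2\Lambda}\sum_{k=1}^K\eta^k+\sum_{k>K}\eta^k\Big)\le3Ne^{-2\Lambda}\le\varepsilon .$$

There are at most $NK$ retained intervals. Each is processed within its light cone, in time polynomial in $t$, $L$ and $e^{O(\Gamma)}$. The total time is $Ne^{O(\Gamma)}$, which completes the proof of Theorem 4. ∎

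## Appendix D: Lower bound for noisy circuits

On $2m$ adjacent qubits, create $m$ Bell pairs in one layer. Then use $2m$ layers of SWAP gates (odd–even sorting) to place one qubit of each pair in each half. The depth is $t=2m+1\le3m$.

Depolarizing noise commutes with SWAP gates, so each pair ends with $\langle Z\otimes Z\rangle=\nu=(1-p)^{2t}\ge e^{-12pm}$. Measure all qubits in the computational basis. The outcome probabilities, as a matrix indexed by the two halves, are
$$H=\left[\frac14\begin{pmatrix}1+\nu&1-\nu\\1-\nu&1+\nu\end{pmatrix}\right]^{\otimes m}.$$
The smallest singular value of $H$ is $(\nu/2)^m$.

**The case $\Lambda\ge1/p$.** Place $n=\lfloor N/2m\rfloor\ge N/4m$ copies of this circuit side by side. Suppose an MPDO with $\chi^2<2^m$ is within $\varepsilon$ of the output.

Conditioned on any outcomes of the earlier copies, the MPDO's probability matrix for the next copy has rank at most $\chi^2$. It is singular, so its total variation distance from $H$ is at least $\delta=\frac12(\nu/2)^m$. Its overlap $\sum_x\sqrt{q(x)q'(x)}$ with $H$ is then at most $\sqrt{1-\delta^2}$.

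Summing over the copies from last to first bounds the overlap of the full distributions by $e^{-n\delta^2/2}$. On the other hand, this overlap is at least $1-\varepsilon/2\ge e^{-\varepsilon}$. Thus $n\delta^2\le2\varepsilon$, which implies
$$\Lambda\le\ln(32m)+m\ln4+24pm^2\le5m+24pm^2.$$
This fails for $m=\lfloor\min\{N/2,\sqrt{\Lambda/p}/11\}\rfloor$, because $\sqrt{\Lambda/p}\le\Lambda$. Hence $\chi^2\ge2^m$ for that $m$.

**The case $\Lambda<1/p$.** Use one copy with $m=\lfloor\min\{N/2,1/(1200p)\}\rfloor$, so that $\nu\ge0.99$. The mutual information of $H$ is then at least $0.9m$ bits.

For an MPDO, data processing from the purification bounds this mutual information by $2\log_2\chi$. The two distributions are within total variation distance $1/20$. By Fano's inequality, applied to the three entropies, their mutual informations differ by at most $0.2m+1$. Hence $2\log_2\chi\ge0.7m-1$.

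In each case the bound involves the larger of $\sqrt{\Lambda/p}$ and $1/p$. If $m=0$, the claim holds trivially for small enough $c$. This proves Theorem 5. ∎
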